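\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[letterpaper,textwidth=5.5in,textheight=8.5in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\title[An elementary proof of the HJO identities]{An elementary proof of the Rogers--Ramanujan identities of Huang, Jiang, and Oblomkov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\!q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\defn}{\textbf}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
For coprime $a,b>1$, Huang, Jiang, and Oblomkov attached a $q$-series $Z_{a,b}(q)$ to the curve $x^a=y^b$ and predicted that it is an explicit infinite product. Huang, Lau, Ono, and Paule proved this for $a=3$ and $b=4,5,7,8$, using computer algebra and Warnaar's $\mathrm{A}_2$ Andrews--Gordon identities. Later proofs use supernomial theory (for $a=3$) or the compositional rational shuffle theorem (in general). We give a short, self-contained proof for all $a$ and $b$, which needs nothing deeper than the $q$-binomial theorem and Cramer's rule. The key step is an identity in $q$-commuting variables, obtained by comparing the return probabilities of two random walks.
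\end{abstract}

\maketitle

\section{Introduction}

Write $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and $(q)_n=(q;q)_n$. The first Rogers--Ramanujan identity,
\begin{equation}\label{eq:RR}
\sum_{n=0}^\infty\frac{q^{n^2}}{(q)_n}=\prod_{n=0}^\infty\frac{1}{(1-q^{5n+1})(1-q^{5n+4})},
\end{equation}
turns a sum with quadratic exponents into a product defined by congruences. Andrews \cite{Andrews} extended it to all odd moduli. Its $\mathrm{A}_2$ analogues came much later, with the $\mathrm{A}_2$ Bailey lemma of Andrews, Schilling, and Warnaar \cite{ASW} and the work of Warnaar \cite{Warnaar} that builds on it.

Huang, Jiang, and Oblomkov (HJO) \cite{HJO} were led to a two-parameter family of such sums by counting commuting nilpotent matrices with $A^a=B^b$ over finite fields. Here $a,b>1$ are coprime, and the summation variables are indexed by the gaps of a numerical semigroup. Let $\N=\{0,1,\dots\}$, let $\Gamma=a\N+b\N$, and let $G=\N\setminus\Gamma$ be the set of gaps. Put
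\[
d=a+b,\qquad f=\max G=ab-a-b,\qquad \delta=|G|=(a-1)(b-1)/2.
\]

\subsection{How much machinery do the HJO identities need?}

Let $\mathcal C$ be the set of $\nn\in\N^G$ such that $n_i\le n_j$ whenever $j-i\in\Gamma$, and set $n_i=0$ for $i<0$. With $U(x)=1_{x\ge0}-1_{x\ge a}-1_{x\ge b}+1_{x\ge d}$, define
\[
Q(\nn)=\sum_{i,j\in G}U(j-i)\,n_in_j,\qquad
\omega_\nn(q)=q^{Q(\nn)}\prod_{i\in G}\frac{(q)_{n_i-n_{i-d}}}{(q)_{n_i-n_{i-a}}(q)_{n_i-n_{i-b}}}.
\]
The sum and the product of HJO are
\[
Z_{a,b}(q)=\sum_{\nn\in\mathcal C}\omega_\nn(q),\qquad
P_{a,b}(q)=\prod_{i\ge1}(1-q^i)^{-r_{a,b}(i)},
\]
where $r_{a,b}(i)=\min\{a,b,\dist(ai,d\Z)\}-1+1_{d\mid i}$. We give an elementary proof of the following statement, which HJO conjectured. The case $(a,b)=(2,3)$ is \eqref{eq:RR}.

\begin{theorem}\label{thm:main}
For coprime $a,b>1$ and $|q|<1$, the series $Z_{a,b}(q)$ converges and equals $P_{a,b}(q)$.
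\end{theorem}

\begin{remark}
The cases $a=3$, $b=4,5,7,8$ form the main theorem of Huang, Lau, Ono, and Paule \cite{HLOP}. They reduce these cases to Warnaar's identities \cite{Warnaar} through a sum-to-sum identity, whose proof for $b=8$ needs machine-generated recurrences and noncommutative Gr\"obner bases. Lau and Ono \cite{LO} carried out the same reduction for $a=3$ and all $b$, using Schilling's rigged-configuration bijection for supernomials \cite{Schilling}. Huang, Lau, and Ono \cite{HLO} then proved Theorem~\ref{thm:main} in general. They use the compositional rational shuffle theorem \cite{BGLX,Mellit}, a multiplicativity theorem for slope operators, and Borodin's product formula \cite{Borodin}. The proof below assumes none of these results, and it does not pass through the sum-to-sum identity.
\end{remark}

As in \cite{HLO}, we go through a finite form of the theorem. A \defn{cylindric partition} will mean a finitely supported function $\pi:\N\to\N$ with $\pi_i\ge\pi_{i+a}$ and $\pi_i\ge\pi_{i+b}$ for all $i$. Its size is $|\pi|=\sum_i\pi_i$. (Splitting $\N$ into classes modulo $a$ gives the cylindric partitions of \cite{GK} with the balanced profile of \cite{HLO}.) For $N\ge0$, put
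\[
Z^{(N)}(q)=\sum_{\nn\in\mathcal C,\ n_f\le N}\frac{\omega_\nn(q)}{(q)_{N-n_f}},\qquad
C^{(N)}(q)=\sum_{\max\pi\le N}q^{|\pi|}.
\]

\begin{theorem}[Huang--Lau--Ono \cite{HLO}]\label{thm:finite}
For $N\ge0$ and $0<q<1$, we have $Z^{(N)}(q)=C^{(N)}(q)$.
\end{theorem}

We keep the plan of \cite{HLO}, which is to show that generating functions for the two sides solve the same $q$-difference equation. We also keep their determinant argument for the cylindric side (Section~\ref{sec:cyl}). What is new is the treatment of the sum side, where \cite{HLO} needs the shuffle theorem. We prove one commutation identity (Proposition~\ref{prop:key}) and apply to it a linear map that behaves like a trace.

Two further known facts enter: the bijectivity of the sweep map, due to Thomas and Williams \cite{TW}, and one case of Borodin's formula. We prove both, as Lemmas~\ref{lem:sweep} and~\ref{lem:product}.

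\section{Notation and basic facts}

Until the last paragraph of the paper, $q$ is a real number with $0<q<1$.

\subsection*{The $q$-binomial theorem}
For commuting variables $x,y$ we have \cite[\S1.3]{GR}
\begin{equation}\label{eq:qbin}
\sum_{k\ge0}\prod_{j=1}^k\frac{x-q^jy}{1-q^j}=\frac{(qy;q)_\infty}{(x;q)_\infty},\qquad
(x;q)_\infty=\sum_{N\ge0}\frac{q^{\binom N2}(-x)^N}{(q)_N}.
\end{equation}
Throughout, $X$ and $Y$ are variables with $XY=qYX$. By the finite form of the theorem, the sum of all words with $\alpha$ letters $X$ and $\beta$ letters $Y$ is
\begin{equation}\label{eq:words}
S(\alpha,\beta)=\qbinom{\alpha+\beta}{\alpha}Y^\beta X^\alpha,\qquad\text{where }
\qbinom{\alpha+\beta}{\alpha}=\frac{(q)_{\alpha+\beta}}{(q)_\alpha(q)_\beta}.
\end{equation}

\subsection*{The semigroup}
Every integer is uniquely $xa+yb$ with $0\le x<b$, and it lies in $\Gamma$ exactly when $y\ge0$. Hence
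\begin{equation}\label{eq:Gamma}
\Gamma(T):=\sum_{i\in\Gamma}T^i=\frac{1-T^{ab}}{(1-T^a)(1-T^b)},\qquad
\Z\setminus\Gamma=f-\Gamma.
\end{equation}
Note also that $\sum_xU(x)T^x=(1-T^a)(1-T^b)/(1-T)$.

\subsection*{Flows}
Consider the directed graph on $\Z$ with \defn{up edges} $v\to v+a$ and \defn{down edges} $v\to v-b$. A \defn{flow} is a finite multiset of edges, with all endpoints in $\N$, that enters each vertex as often as it leaves it.

Let $\alpha_v$ and $\beta_v$ count the up and down edges leaving $v$. In terms of generating functions, the balance condition is $T^b(1-T^a)\alpha(T)=(1-T^b)\beta(T)$. Setting $\sum_v n_vT^v=\alpha(T)/(1-T^b)$, we get
\begin{equation}\label{eq:height}
\alpha_v=n_v-n_{v-b},\qquad \beta_v=n_{v-b}-n_{v-d}.
\end{equation}
For large $v$ the sequence $n_v$ has periods $a$ and $b$, so it is constant. Thus \eqref{eq:height} identifies flows with the integer sequences $\nn=(n_v)_{v\in\Z}$ that vanish for $v<0$, satisfy $n_v\le n_{v+a}$ and $n_v\le n_{v+b}$, and are eventually equal to a constant $N$. We call $N$ the \defn{rank} and put
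\[
\area(\nn)=\sum_{v\ge0}(N-n_v).
\]
Rank and area are additive. A flow of rank $N$ has $bN$ up edges and $aN$ down edges, and it leaves the vertex $v$ exactly $n_v-n_{v-d}$ times.

A \defn{loop} is a flow of rank $1$. It is a single cycle of length $d$, since every nonempty flow has at least $d$ edges. A flow of rank $N$ is the sum of $N$ loops, namely the indicator functions of its \defn{layers} $\{v:n_v\ge k\}$ for $1\le k\le N$.

\subsection*{Dyck words}
Read a word in $X,Y$ as a walk from $0$, with $X$ an up step and $Y$ a down step. It is a \defn{Dyck word} if the walk stays in $\N$ and ends at $0$; its edges then form a flow. Put $z=q^{-\delta}X^bY^a$.

\begin{lemma}\label{lem:area}
A Dyck word $w$ whose flow $\nn$ has rank $N$ equals $q^{\area(\nn)}z^N$.
\end{lemma}

\begin{proof}
Replacing a factor $YX$ that starts at the vertex $v$ by $XY$ gives another Dyck word. This move multiplies $w$ by $q$ and lowers $n_{v-b}$ by $1$, so it preserves $q^{-\area(\nn)}w$. Such moves lead from any $w$ to $X^{bN}Y^{aN}$, so it suffices to check one word of each rank. The word $(X^bY^a)^N$ has $\nn=N1_\Gamma$ by \eqref{eq:Gamma}, and its area is $\delta N$, as required.
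\end{proof}

The sum of all Dyck words is therefore a formal power series $F(z)$ with constant term $1$.

\section{The commutation identity}

For each $v\in\N$ take variables $X_v,Y_v$, standing for the up and down edges out of $v$. We impose $X_vY_v=qY_vX_v$ and let variables with different subscripts commute. Let $\mathcal A$ be the algebra of real series in these variables with finitely many terms in each degree. Series with constant term $1$ are invertible in $\mathcal A$. To a flow we attach
\[
\langle\nn\rangle=\prod_{v\ge0}\qbinom{\alpha_v+\beta_v}{\alpha_v}Y_v^{\beta_v}X_v^{\alpha_v}.
\]
By \eqref{eq:words}, this is the sum over all ways of arranging the edges out of each vertex into a word. We call these arrangements \defn{ordered flows}. They go back to Cartier and Foata \cite{CF}, and Loehr and Warrington \cite{LW} used similar products of Gaussian coefficients on this graph.

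For a finite interval $I\subset\N$, let $W_I$ be the sum of $\langle\nn\rangle$ over all flows with vertices in $I$. Let $L$ be the sum of $\langle\cc\rangle$ over all loops $\cc$ through $0$. These loops have $b$ up edges, so they lie in $[0,ab]$.

\begin{prop}\label{prop:key}
For $M\ge ab$ we have
\begin{equation}\label{eq:key}
(L;q)_\infty\,W_{[0,M]}=W_{[1,M]}\,(qL;q)_\infty.
\end{equation}
Moreover, $L^N$ is the sum of $\langle\nn\rangle$ over the flows of rank $N$ with $n_0=N$.
\end{prop}

\begin{proof}
Let $V_k$ be the part of $W_{[0,M]}$ coming from flows with $n_0=k$, so that $V_0=W_{[1,M]}$. We claim that
\begin{equation}\label{eq:rec}
LV_{k-1}-q^kV_{k-1}L=(1-q^k)V_k\qquad(k\ge1).
\end{equation}
Granting this, let $x$ and $y$ be left and right multiplication by $L$. These operators commute and raise degrees, and $V_k=\prod_{j=1}^k\frac{x-q^jy}{1-q^j}\,V_0$. Summing over $k$ with \eqref{eq:qbin} gives \eqref{eq:key}. Taking the terms of rank $k$ in \eqref{eq:rec} shows by induction that the rank $k$ part of $V_k$ is $L^k$. As $M$ may be arbitrarily large, this gives the second assertion.

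To prove \eqref{eq:rec}, fix a flow $\nn$ on $[0,M]$ with $n_0=k$. At each vertex $v$ that it visits, put
\[
p_v=q^{\beta_v}\frac{1-q^{\alpha_v}}{1-q^{\alpha_v+\beta_v}},\qquad
p'_v=\frac{1-q^{\alpha_v}}{1-q^{\alpha_v+\beta_v}}.
\]
At all other $v\in\Z$, put $p_v=p_v'=1$. By \eqref{eq:height}, every $v$ satisfies
\begin{equation}\label{eq:gauge}
p_v\,q^{n_{v-d}}=p'_v\,q^{n_{v-b}},\qquad (1-p_v)\,q^{n_v}=(1-p'_v)\,q^{n_{v-b}}.
\end{equation}
Consider two random walks starting at $0$. From $v$, the first steps up with probability $p_v$ and down otherwise. The second uses $p'_v$ instead. With probability one both use only edges of $\nn$, and so they stay in $\N$. Let $R$ and $R'$ be their probabilities of being at $0$ at time $d$.

At a visited vertex, dropping the subscript $v$, formula \eqref{eq:words} gives
\begin{align*}
X\,S(\alpha-1,\beta)&=p\,S(\alpha,\beta),& Y\,S(\alpha,\beta-1)&=(1-p)\,S(\alpha,\beta),\\
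S(\alpha-1,\beta)\,X&=p'S(\alpha,\beta),& S(\alpha,\beta-1)\,Y&=(1-p')\,S(\alpha,\beta),
\end{align*}
where $S$ is zero if an argument is negative. Summing over the loops $\cc$ through $0$ whose edges occur in $\nn$, we obtain
\[
\sum_\cc\langle\cc\rangle\langle\nn-\cc\rangle=R\,\langle\nn\rangle,\qquad
\sum_\cc\langle\nn-\cc\rangle\langle\cc\rangle=R'\langle\nn\rangle.
\]
These are the parts of $LV_{k-1}$ and $V_{k-1}L$ with edge multiset $\nn$. So \eqref{eq:rec} amounts to
\begin{equation}\label{eq:return}
1-R=q^k(1-R').
\end{equation}

At time $t$ both walks lie in the class $ta$ modulo $d$. For $v$ in this class, let $g_t(v)$ be the probability that the first walk is strictly above $v$ at time $t$. The walk is above $v-b$ at time $t+1$ exactly when it was above $v$, or was at $v$ and stepped up. It is at $v$ with probability $g_t(v-d)-g_t(v)$. Therefore
\[
g_{t+1}(v-b)=p_v\,g_t(v-d)+(1-p_v)\,g_t(v).
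\]
The corresponding probabilities $g'_t(v)$ for the second walk obey the same rule with $p'_v$. By \eqref{eq:gauge}, the functions $g_t(v)$ and $q^{n_v}g'_t(v)$ satisfy the same recurrence. Both equal $1_{v<0}$ at $t=0$, because $n_v=0$ for $v<0$. Hence $g_t(v)=q^{n_v}g'_t(v)$ for all $t$, and the case $t=d$, $v=0$ is \eqref{eq:return}.
\end{proof}

\section{The sweep map}

Any product of the variables $X_v,Y_v$ can be written as $w_0w_1w_2\cdots$, where $w_v$ is a word in $X_v,Y_v$. Erasing the subscripts in this expression gives a word in $X,Y$. This operation respects the relations, so it defines a degree-preserving linear map $\phi$ on $\mathcal A$.

Let $\sigma$ be the endomorphism of $\mathcal A$ that adds $1$ to every subscript. Then
\begin{equation}\label{eq:trace}
\phi(AB)=\phi(\sigma(B)A)\qquad(A,B\in\mathcal A).
\end{equation}
Indeed, for $A=u_0u_1\cdots$ and $B=w_0w_1\cdots$, both sides are $u_0w_0u_1w_1\cdots$ with the subscripts erased.

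On a walk, $\phi$ sorts the steps by increasing starting vertex, keeping steps from the same vertex in the order in which they are taken. This is a sweep map in the sense of \cite{ALW}. The next lemma is due to Thomas and Williams \cite{TW}; we give a direct proof.

\begin{lemma}\label{lem:sweep}
Sorting in this way is a bijection from the closed walks of length $m$ that start at $0$ and never go above $0$ onto the Dyck words of length $m$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m\in\{a,-b\}$ be the sorted steps and $x_1\le\dots\le x_m$ their starting vertices. As the walk is closed, the numbers $x_i+s_i$ are a permutation of the $x_i$. Hence $\sum_{i\le j}(x_i+s_i)\ge\sum_{i\le j}x_i$ for all $j$, so the sorted word is a Dyck word. Reversal of words shows that the two sets have the same size. It remains to prove injectivity.

Suppose that a second walk has the same sorted steps, with starting vertices $y_1\le\dots\le y_m$. Consider all ways of pairing the multiset of $x$'s with the multiset of $y$'s. If $x<x'$ and $y<y'$, then replacing the pairs $(x,y'),(x',y)$ by $(x,y),(x',y')$ strictly lowers the sum of squared differences. So the sorted pairing $(x_i,y_i)$ is the only one that minimizes this sum. The pairing $(x_i+s_i,y_i+s_i)$ has the same differences, and therefore
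\begin{equation}\label{eq:pairs}
\{(x_i+s_i,\,y_i+s_i)\}_i=\{(x_i,y_i)\}_i\quad\text{as multisets}.
\end{equation}

If $x_i=y_i$ for all $i$, the two walks leave each vertex by the same sequence of steps, so they coincide. Otherwise we may assume by symmetry that $\mu=\max_i(y_i-x_i)>0$. Among the steps $i$ with $y_i-x_i=\mu$, choose the one that the first walk takes last. By \eqref{eq:pairs} there is a $j$ with $(x_j,y_j)=(x_i+s_i,y_i+s_i)$. Then $y_j-x_j=\mu$, so the first walk takes step $j$ no later than step $i$. Also $x_j=y_j-\mu<0$, so that walk does not end with step $i$. Its next step $k$ starts at $x_k=x_j$, and the rule for ties gives $k>j$. Thus $y_k-x_k\ge y_j-x_j=\mu$, contrary to the choice of $i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}

A cylindric partition splits into $a$ ordinary partitions, so $C^{(N)}(q)$ converges. Put
\[
H(z)=\sum_{N\ge0}q^{d\binom N2}Z^{(N)}(q)(-z)^N,\qquad
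K(z)=\sum_{N\ge0}q^{d\binom N2}C^{(N)}(q)(-z)^N.
\]
We will show that
\begin{equation}\label{eq:difference}
H(qz)=H(z)F(z)\qquad\text{and}\qquad K(qz)=K(z)F(z).
\end{equation}
Such an equation expresses $q^N-1$ times the coefficient of $z^N$ in terms of the earlier coefficients. Since $H(0)=K(0)=1$, it follows that $H=K$, which is the theorem.

\subsection{The sum side}

\begin{lemma}\label{lem:eval}
For $N\ge0$ we have $\phi(L^N)=q^{(d-1)\binom N2}(q)_N\,Z^{(N)}(q)\,z^N$.
\end{lemma}

\begin{proof}
A flow of rank $N$ with $n_0=N$ equals $N$ on $\Gamma$. Since $f-i\in\Gamma$ for every gap $i$, restriction to $G$ identifies these flows with the vectors in $\mathcal C$ that have $n_f\le N$. By Proposition~\ref{prop:key}, $\phi(L^N)$ is the sum over these flows of
\[
\phi(\langle\nn\rangle)=q^{J}\prod_v\qbinom{\alpha_v+\beta_v}{\alpha_v}\cdot Y^{aN}X^{bN},\qquad
J=\sum_{v<w}\alpha_v\beta_w.
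\]

For the Gaussian coefficients, we claim that
\begin{equation}\label{eq:gauss}
\prod_v\qbinom{\alpha_v+\beta_v}{\alpha_v}
=\prod_{v\ge0}\frac{(q)_{n_v-n_{v-d}}}{(q)_{n_v-n_{v-a}}(q)_{n_v-n_{v-b}}}
=\frac{(q)_N}{(q)_{N-n_f}}\,q^{-Q(\nn)}\omega_\nn(q).
\end{equation}
The first equality follows from \eqref{eq:height}, as $\beta_{v+b}=n_v-n_{v-a}$. In the middle product, the factors with $v\in G$ give $q^{-Q(\nn)}\omega_\nn(q)$. The factor at $v\in\Gamma$ is $\theta_v\theta_{v-d}/(\theta_{v-a}\theta_{v-b})$, where $\theta_i=(q)_{N-n_i}$. Since $\Gamma(T)(1-T^{-a})(1-T^{-b})=T^{-d}-T^f$, these factors multiply to $\theta_{-d}/\theta_f$. This proves \eqref{eq:gauss}.

For the exponent, summation by parts and \eqref{eq:height} give
\[
J=\sum_jn_j(\beta_{j+1}+\dots+\beta_{j+b})=\sum_jn_j\sum_iU(j-i)\,n_i.
\]
Put $u(j)=\sum_{i\in\Gamma}U(j-i)$, which equals $1_{0\le j<ab}$ by \eqref{eq:Gamma}. Separating $G$ from $\Gamma$ yields
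\[
J=Q(\nn)+N\sum_{i\in G}n_i\Bigl(u(i)+\sum_{j\in\Gamma}U(j-i)\Bigr)+N^2\sum_{j\in\Gamma}u(j).
\]
Since $\sum_xU(x)=0$ and $\Z\setminus\Gamma=f-\Gamma$, the bracket equals $u(i)-u(f-i)=0$. Hence $J=Q(\nn)+(ab-\delta)N^2$. Finally,
\[
Y^{aN}X^{bN}=q^{\delta N-ab\binom{N+1}2}z^N,
\]
and $(ab-\delta)N^2+\delta N-ab\binom{N+1}2=(ab-2\delta)\binom N2=(d-1)\binom N2$.
\end{proof}

By Lemma~\ref{lem:eval} and \eqref{eq:qbin}, the map $\phi$ sends $(L;q)_\infty$ to $H(z)$ and $(qL;q)_\infty$ to $H(qz)$. So \eqref{eq:key} and \eqref{eq:trace} give
\begin{equation}\label{eq:rotate}
H(qz)=\phi\bigl(W_{[1,M]}^{-1}\,(L;q)_\infty\,W_{[0,M]}\bigr)=\phi\bigl(E\,(L;q)_\infty\bigr),
\end{equation}
where $E=W_{[1,M+1]}W_{[1,M]}^{-1}$.

The series $E$ is the sum of all closed walks in $[1,M+1]$ that start at $M+1$, each written as the product of its edges from first to last. To see this, take an ordered flow on $[1,M+1]$ and start at $M+1$. Repeatedly delete the first letter of the word at the current vertex and follow that edge. By the balance condition, the process can stop only at $M+1$, once the word there is empty. What remains is an ordered flow on $[1,M]$. Conversely, prepending any such walk to any ordered flow on $[1,M]$ inverts the construction.

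Now fix $N$ and take $M\ge ab(N+1)$. A closed walk from $M+1$ of length at most $dN$ has at most $aN$ down steps, so it stays above $ab$. Its subscripts therefore exceed all those in $L$, and the lower bound $1$ places no restriction on it. Hence, in degrees up to $dN$,
\[
\phi\bigl(E\,(L;q)_\infty\bigr)=\phi\bigl((L;q)_\infty\bigr)\,\phi(E)=H(z)F(z),
\]
where the last step is Lemma~\ref{lem:sweep}, translated by $M+1$. As $N$ is arbitrary, \eqref{eq:rotate} gives the first equation in \eqref{eq:difference}.

\subsection{The cylindric side}\label{sec:cyl}

This argument follows \cite{HLO}. Attach commuting indeterminates to the edges, and let $\mathsf A_I$ be the weighted adjacency matrix of the graph on $I$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\det(1-\mathsf A_{[1,M]})=\det(1-\mathsf A_{[0,M]})\cdot\bigl((1-\mathsf A_{[0,M]})^{-1}\bigr)_{00}.
\end{equation}
The last factor sums the closed walks from $0$ in $[0,M]$. Each determinant sums the families of vertex-disjoint cycles, with a sign $-1$ for each cycle. Thus every monomial in \eqref{eq:cramer} is a flow. Let $M\to\infty$, and replace each flow $\nn$ of rank $N$ by $q^{\area(\nn)}z^N$. By Lemma~\ref{lem:area}, the last factor becomes $F(z)$.

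A flow of rank $N$ is a family of disjoint cycles exactly when $n_v-n_{v-d}\le1$ for all $v$. Its cycles are then the $N$ loops given by its layers $\Delta_1,\dots,\Delta_N$. In terms of layers, the condition says that $\Delta_{k+1}\subseteq\Delta_k+d$. So replacing each $\Delta_k$ by $\Delta_k-(k-1)d$ is a bijection onto all flows $\nn'$ of rank $N$, and it lowers the area by $d\binom N2$. In turn, $\pi_v=N-n'_v$ is an arbitrary cylindric partition with entries at most $N$, and $|\pi|=\area(\nn')$.

Hence the determinant on the right of \eqref{eq:cramer} becomes $K(z)$. Translating a flow by $1$ adds its rank to its area, so the determinant on the left becomes $K(qz)$. This proves the second equation in \eqref{eq:difference}, and with it Theorem~\ref{thm:finite}.\qed

\section{Theorem~\ref{thm:finite} implies Theorem~\ref{thm:main}}

The next lemma is a case of Borodin's formula \cite{Borodin}. The proof uses the known method of local moves; see Pak \cite{Pak}, and Langer \cite{Langer} for the cylinder.

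\begin{lemma}\label{lem:product}
The sum of $q^{|\pi|}$ over all cylindric partitions is $P_{a,b}(q)/(q)_\infty$.
\end{lemma}

\begin{proof}
Given $\pi$, record $e=\pi_0-\max(\pi_a,\pi_b)$. At each positive multiple $i$ of $d$, reflect $\pi_i$ in the interval that its neighbors allow:
\[
\pi_i\longmapsto\max(\pi_{i+a},\pi_{i+b})+\min(\pi_{i-a},\pi_{i-b})-\pi_i.
\]
Then delete $\pi_0$, lower all indices by $1$, and call the result $\tau\pi$. No two multiples of $d$ are neighbors, so $\pi\mapsto(e,\tau\pi)$ is a bijection onto the pairs consisting of an integer $e\ge0$ and a cylindric partition.

Let $e_j$ be the number recorded from $\tau^j\pi$, and let $s_j$ be the sum of the entries of $\tau^j\pi$ at multiples of $d$. For $0\le r<d$, the entries of $\tau^j\pi$ in the class $r$ modulo $d$ then sum to $s_{j+r}$. The maximum at $i$ and the minimum at $i+d$ involve the same two entries, so
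\begin{equation}\label{eq:toggle}
s_j+s_{j+d}=e_j+s_{j+a}+s_{j+b}.
\end{equation}
Also $s_j\ge s_{j+a}$ and $s_j\ge s_{j+b}$. So for large $j$ the sequence $s_j$ has periods $a$ and $b$, and is therefore constant.

Suppose that all $d$ class sums of a cylindric partition agree. Then each defining inequality within a block $[kd,kd+d)$ is an equality. These equalities link each class $r$ to the class $r+a$, so the entries of the block have a common value $\lambda_k$. Conversely, for any ordinary partition $\lambda=(\lambda_0,\lambda_1,\dots)$, this block-constant function is fixed by $\tau$ and has $e=0$. Iterating $\tau$ therefore gives a bijection between cylindric partitions and pairs consisting of a partition $\lambda$ and a finitely supported sequence $(e_k)_{k\ge0}$ in $\N$.

Put $h_k=1+\lfloor k/a\rfloor+\lfloor k/b\rfloor$, so that
\[
(1-T^a)(1-T^b)\sum_{k\ge0}h_kT^k=1+T+\dots+T^{d-1}.
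\]
The finitely supported sequence $s_j-|\lambda|$ also satisfies \eqref{eq:toggle}. Summation by parts gives $\sum_kh_ke_k=\sum_{j=0}^{d-1}(s_j-|\lambda|)=|\pi|-d|\lambda|$. Hence
\[
\sum_\pi q^{|\pi|}=\frac1{(q^d;q^d)_\infty}\prod_{k\ge0}\frac1{1-q^{h_k}}.
\]

Finally, $h_k=i$ means that $k\in[ax,ax+a)\cap[by,by+b)$ for some $x,y\ge0$ with $x+y=i-1$. With $t=ai-dy$, this intersection contains $\max(0,\min\{a,b,t,d-t\})$ integers. Only $y=\lfloor ai/d\rfloor$ can contribute, and it contributes $\min\{a,b,\dist(ai,d\Z)\}$. The factor $(1-q^i)^{-1}$ thus occurs $r_{a,b}(i)+1$ times in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\to\infty$ in Theorem~\ref{thm:finite}. All terms are positive, and $1/(q)_{N-n_f}$ increases to $1/(q)_\infty$. Monotone convergence and Lemma~\ref{lem:product} give $Z_{a,b}(q)=P_{a,b}(q)$ for $0<q<1$.

By \eqref{eq:gauss} with $N=n_f$, each $\omega_\nn(q)$ is $q^{Q(\nn)}/(q)_{n_f}$ times a product of Gaussian coefficients. In particular $q^{Q(\nn)}\le P_{a,b}(q)$ on $(0,1)$, and letting $q\to0$ shows that $Q(\nn)\ge0$. So $\omega_\nn$ is a power series with nonnegative coefficients, and $|\omega_\nn(q)|\le\omega_\nn(\rho)$ for complex $q$ with $|q|\le\rho<1$. The series $Z_{a,b}(q)$ therefore converges absolutely and locally uniformly in the unit disc. It equals $P_{a,b}(q)$ there by the identity theorem.
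\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} G.~E. Andrews, \emph{An analytic generalization of the Rogers--Ramanujan identities for odd moduli}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 4082--4085.

\bibitem{ASW} G.~E. Andrews, A.~Schilling, and S.~O. Warnaar, \emph{An $\mathrm{A}_2$ Bailey lemma and Rogers--Ramanujan-type identities}, J. Amer. Math. Soc. \textbf{12} (1999), 677--702.

\bibitem{ALW} D.~Armstrong, N.~A. Loehr, and G.~S. Warrington, \emph{Sweep maps: a continuous family of sorting algorithms}, Adv. Math. \textbf{284} (2015), 159--185.

\bibitem{BGLX} F.~Bergeron, A.~Garsia, E.~Sergel Leven, and G.~Xin, \emph{Compositional $(km,kn)$-shuffle conjectures}, Int. Math. Res. Not. IMRN (2016), 4229--4270.

\bibitem{Borodin} A.~Borodin, \emph{Periodic Schur process and cylindric partitions}, Duke Math. J. \textbf{140} (2007), 391--468.

\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. \textbf{85}, Springer, 1969.

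\bibitem{GR} G.~Gasper and M.~Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{GK} I.~M. Gessel and C.~Krattenthaler, \emph{Cylindric partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 429--479.

\bibitem{HJO} Y.~Huang, R.~Jiang, and A.~Oblomkov, \emph{Quot scheme of points on torus knot singularities}, arXiv:2608.16086.

\bibitem{HLO} Y.~Huang, K.~Lau, and K.~Ono, \emph{Rogers--Ramanujan identities from the geometry of $X^a=Y^b$}, arXiv:2609.20567.

\bibitem{HLOP} Y.~Huang, K.~Lau, K.~Ono, and P.~Paule, \emph{Algebraic geometric framework of Rogers--Ramanujan identities}, arXiv:2608.15219.

\bibitem{Langer} R.~Langer, \emph{Enumeration of cylindric plane partitions, Part II}, arXiv:1209.1807.

\bibitem{LO} K.~Lau and K.~Ono, \emph{Modularity of point counts for the curves $X^a=Y^b$: new Rogers--Ramanujan identities}, arXiv:2608.05480.

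\bibitem{LW} N.~A. Loehr and G.~S. Warrington, \emph{A continuous family of partition statistics equidistributed with length}, J. Combin. Theory Ser. A \textbf{116} (2009), 379--403.

\bibitem{Mellit} A.~Mellit, \emph{Toric braids and $(m,n)$-parking functions}, Duke Math. J. \textbf{170} (2021), 4123--4169.

\bibitem{Pak} I.~Pak, \emph{Hook length formula and geometric combinatorics}, S\'em. Lothar. Combin. \textbf{46} (2001), Art. B46f.

\bibitem{Schilling} A.~Schilling, \emph{$q$-Supernomial coefficients: from riggings to ribbons}, MathPhys Odyssey 2001, Birkh\"auser, 2002, 437--454.

\bibitem{TW} H.~Thomas and N.~Williams, \emph{Sweeping up zeta}, Selecta Math. (N.S.) \textbf{24} (2018), 2003--2034.

\bibitem{Warnaar} S.~O. Warnaar, \emph{The $\mathrm{A}_2$ Andrews--Gordon identities and cylindric partitions}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 715--765.

\end{thebibliography}

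\medskip
\noindent{\footnotesize\emph{Note on methods.} The proof of \eqref{eq:return} uses two standard devices from the theory of Markov chains. The recurrence for tail probabilities is Siegmund duality (D.~Siegmund, Ann. Probab. \textbf{4} (1976), 914--924), and \eqref{eq:gauge} says that the two dual chains are Doob transforms of each other. The proof of \eqref{eq:pairs} is the usual one for the equality case of the rearrangement inequality.\par}

\end{document}
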